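# Good product expansions via eigenvalues and the Kottwitz homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Spice proved that many elements of a reductive $p$-adic group are products of commuting "good" elements of increasing depth, and that such expansions are essentially unique. We give a short proof. It tracks the depth of an element through its eigenvalues and its Kottwitz invariant, and it needs none of the four standing hypotheses of the original paper. When the connected centre is wildly ramified, the printed existence statement needs a correction, which we supply and show to be necessary.

## 1. The theorem

### Notation

As in [AS], $F$ is a discretely valued field that is algebraic over a complete subfield with perfect residue field. Let $p$ be the characteristic exponent of the residue field. Let $F^{un}\subset F^{t}\subset\bar F$ be the maximal unramified and tame extensions, and $I\supset P$ the inertia and wild inertia groups. Let $\mathcal F\subset (F^{un})^\times$ be the Galois-stable group of multiplicative representatives of the non-zero residue classes. These are the Teichmüller representatives if $p>1$, and come from a coefficient field if $p=1$.

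Let $G$ be a connected reductive $F$-group, $Z$ its maximal central torus, and $g\mapsto\bar g$ the map to $\tilde G=G/Z$. An $F$-torus is *tame* if it splits over $F^t$. An $F$-torus in $G$ is *almost tame* ("tame modulo center" in [AS]) if its image in $\tilde G$ is tame.

For $g\in G(\bar F)$, choose a torus $D$ containing the semisimple part $g_s$. The *character values* of $g$ are the $\chi(g_s)$ with $\chi\in X^*(D)$. They form the group generated by the eigenvalues of $g$ under any closed embedding into $GL_n$. Hence
$$v(g)=\inf_\chi \operatorname{ord}(\chi(g_s)-1)$$
depends neither on $D$ nor on the ambient group. For $r>0$, the elements of a torus with $v\ge r$ form a subgroup.

A *depth* is a real number $i\ge0$, a symbol $i+$, or $\infty$; the inequality $a\ge i+$ means $a>i$. Let $0<r<\infty$. For an $F$-torus $R$ with parahoric subgroup $R_0$, put $R_r=\{g\in R_0: v(g)\ge r\}$. For a connected reductive $F$-group $H$ and a point $x$ of its building $\mathcal B(H,F)$, let $H_{x,r}\subset H(F)$ be the Moy–Prasad subgroup [MP], and put $H_r=\bigcup_x H_{x,r}$. For an almost tame torus $S$, put $S_{[r]}=S(F)\cap G_r$.

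### Normal approximations

An element $g\in G(F)$ is *good of depth $0$* if $\bar g$ is semisimple with character values in $\mathcal F$. It is *good of depth $i>0$* if it lies in $S_{[i]}\setminus S_{[i+]}$ for some almost tame $S$, and
$$\alpha(g)=1\quad\text{or}\quad \operatorname{ord}(\alpha(g)-1)=i\tag{1}$$
for every root $\alpha$ of a maximal torus containing $g$. Good elements of depth $0$ satisfy (1) with $i=0$. An almost tame torus $S$ has property **(Gd)** if, for every $i>0$, each non-trivial coset in $S_{[i]}/S_{[i+]}$ contains a good element of depth $i$.

A *good sequence* is a family $(\gamma_i)_{0\le i<r}$, indexed by real numbers and contained in one almost tame torus, in which each $\gamma_i$ is $1$ or good of depth $i$. Only finitely many terms below any finite depth differ from $1$ (see §3). For $t\le r$ put
$$C^{(t)}=\Big(\bigcap_{i<t}C_G(\gamma_i)\Big)^{\circ},\qquad \gamma_{<t}=\prod_{i<t}\gamma_i,\qquad \gamma_{\ge t}=\gamma_{<t}^{-1}\gamma ,$$
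where $\gamma\in G(F)$ is given and $C^{(0)}=G$. For $0<r<\infty$, the sequence is a *normal $r$-approximation* to $\gamma$ if
$$\gamma_{\ge r}\in C^{(r)}_r .$$
For $r=\infty$ the condition is $\gamma=\prod_i\gamma_i$. For $r=0$ it is that $\bar\gamma$ be bounded.

This is the form of the definition used in [AS2]. In [AS, Definition 6.8] the condition reads $\gamma_{\ge r}\in C^{(r)}(F)\cap G_{x,r}$ for some $x\in\mathcal B(C^{(r)},F)$. That intersection is $C^{(r)}_{x,r}$, by the definition of the embedding of buildings used there.

### Statements

The main theorem of [AS] consists of the following two statements, which are Proposition 8.4 and Lemma 8.1 there.

**Theorem A (uniqueness).** *Let $(\gamma_i)$ and $(\gamma'_i)$ be normal $r$-approximations to an arbitrary element $\gamma\in G(F)$.*

*(a) They define the same groups $C^{(t)}$ for all $t\le r$.*

*(b) Put $K_0=1$ and $K_t=Z(C^{(t)})(F)\cap C^{(t)}_t$ for $t>0$. For $0\le i<r$ we have $\gamma'_i\equiv\gamma_i \pmod{K_iK_{i+}}$. If $\gamma'_j=\gamma_j$ for all $j<i$, then $\gamma'_i\equiv\gamma_i\pmod{K_{i+}}$.*

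**Theorem B (existence).** *Let $G'\subset G$ be a connected reductive $F$-subgroup with the same absolute rank and the same $F^t$-rank as $G$. Let $\gamma\in G(F)$ have $\bar\gamma$ bounded, and let $(\gamma_i)_{i<d}$ be a normal $d$-approximation to $\gamma$ with terms in $G'(F)$. If $d=0$, assume that $\tilde G_{0+}$ lies in the image of $G_{0+}$. Suppose that $\gamma\in S(F)$, where $S$ is maximal among the almost tame tori in $(G'\cap C^{(d)})^\circ$ and has property (Gd).*

*Then $\gamma_i\in S(F)$ for $i<d$, and there are $\gamma_i\in S(F)$ for $i\ge d$ such that $(\gamma_i)_{i<r}$ is a normal $r$-approximation to $\gamma$ whenever $d\le r\le\infty$.*

**Comparison of conventions.** If $Z$ is tame, for example if $G$ is semisimple or splits over $F^t$, our definitions are equivalent to those printed in [AS], by Corollary 4. If $Z$ is wild, we have made two adjustments, both of which are used tacitly in the proof of [AS, Lemma 8.1]:

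- a good sequence lies in an almost tame torus rather than a tame one;
- an almost tame torus is filtered by the groups $S_{[i]}$ rather than by its own groups $S_i$.

Both adjustments enlarge the class of approximations, so Theorem A contains the printed uniqueness statement for every $G$. If either is dropped, the existence statement is false. The appendix proves this and gives the exact existence criterion for the filtration $S_i$. It is not used in the proofs of Theorems A and B.

### Previous work and what is new

The proof of Theorem A in [AS] is an induction on depth. It rests on a result about fixed points in the building [AS, Lemma 7.6]. That result needs the commutator calculus of [AS, §7], which in turn needs the groups attached to concave functions and their Galois cohomology [AS, §5, Appendix B]. These steps use the standing Hypotheses (A)–(D) of [AS, §2].

Adler and Spice remark that for semisimple $\gamma$ a calculation with root values can be used instead. He and Kim [HK, §2.4] treat semisimple elements of tame tori, starting from [AS, Lemma 7.1]. Spice [Sp2] constructs generalised centralisers directly for semisimple elements, and Oi [Oi] adapts the expansions to twisted groups. Fintzen [Fi] proves (Gd) for tame groups over local fields when $p$ does not divide the order of the Weyl group. I know of no proof of the full theorem other than the original.

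The new point is to replace the condition $g\in H_r$ by two of its consequences: $v(g)\ge r$, and the vanishing of the Kottwitz invariant of $g$. Both pass at once to larger groups, and for the elements that matter they imply $g\in H_r$ again (Proposition 3). The root-value calculation of [AS, §6] then applies to every $\gamma$, even when $\gamma_s$ is not rational, and part (b) follows from a single identity.

As a result, the induction, the machinery just listed, and the embeddings of buildings of subgroups are not needed. Neither are Hypotheses (A)–(D). Our proof of Theorem B follows the outline in [AS], but Proposition 3 replaces the descent lemmas there, and the topological Jordan decomposition [Sp1] is carried out directly in a torus. No result of [AS] is used in §§2–4.

## 2. Depth and eigenvalues

We use three groups of standard facts about a connected reductive $F$-group $H$.

**(F1) Structure theory.** The group $H$ is quasi-split over $F^{un}$ (Steinberg), and has a maximal $F^{un}$-split torus defined over $F$ [BT, 5.1.12]. Over any field, maximal split tori are rationally conjugate [Bo, 20.9]. The connected centraliser of a subset of a maximal torus $D$ is reductive, and is generated by $D$ and the root groups of the roots trivial on that subset [SS, II.4.1].

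**(F2) The Kottwitz homomorphism** [Ko, §7], [HR, Proposition 3]. There is a homomorphism $\kappa_H:H(F)\to\pi_1(H)_I$, functorial in $H$ and trivial on parahoric subgroups. Here $\pi_1(H)=X_*(T)/Q$, for any maximal $F$-torus $T$ with coroot lattice $Q$. For a torus $R$, the kernel of $\kappa_R$ is $R_0$. In particular, the groups $R_r$ are functorial in $R$.

**(F3) Base change** [Ad, §1.4], [Pr]. Let $E/F$ be finite Galois, $x\in\mathcal B(H,F)\subset\mathcal B(H,E)$ and $r>0$. Then $H_{x,r}\subset H(E)_{x,r}$. If $E/F$ is tame, then $\mathcal B(H,F)=\mathcal B(H,E)^{\operatorname{Gal}(E/F)}$ and $H_{x,r}=H(F)\cap H(E)_{x,r}$.

Call $T\subset H$ *maximally tame* if $T=C_H(A)$ for a maximal tame $F$-torus $A$ of $H$.

**Lemma 1.** *(a) Such a $T$ is a maximal torus, $A$ is a maximal $F^t$-split torus, and $P$ permutes a basis of the coroot lattice of $T$.*

*(b) Every almost tame torus of $G$ lies in $ZA$ for some maximal tame $A\subset G$. If $g\in G(F)$ lies in an almost tame torus and commutes with a given maximal tame $A$, then $g\in ZA$.*

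*Proof.* (a) If the derived group of $T$ were non-trivial, then by (F1) it would contain a non-trivial $F^{un}$-split $F$-torus, and this would enlarge $A$. So $T$ is a maximal torus. Its maximal $F^t$-split subtorus is defined over $F$, hence equals $A$. Thus $A$ is a maximal $F^t$-split torus of $H$. A generic cocharacter of $A$ pairs non-trivially with all roots and is fixed by $P$. So $P$ permutes the corresponding simple coroots.

(b) Taking $P$-invariants of rational cocharacters is exact. So an almost tame torus lies in the product of $Z$ and its maximal tame subtorus, which gives the first claim. For the second, write $g\in ZA'$ with $A'$ maximal tame. By (a), both $A$ and $A'$ are maximal $F^t$-split tori of $C_G(g)^\circ$. An element of $C_G(g)^\circ(F^t)$ therefore conjugates $ZA'$ to $ZA$, and it fixes $g$. ∎

**Lemma 2.** *(a) If $R$ is an $F$-torus and $g\in R(F)$ has $v(g)>0$, then $\kappa_R(g)$ has $p$-power order.*

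*(b) If $I$ acts on a lattice $X$ through a finite quotient and $P$ permutes a basis, then the torsion subgroup of $X_I$ has order prime to $p$.*

*Proof.* (a) Let $E$ be the splitting field of $R$. The elements with $v>0$ form the group of Galois-equivariant homomorphisms $X^*(R)\to1+\mathfrak m_E$. By Hensel's lemma, this group is uniquely $n$-divisible for every $n$ prime to $p$. Its image under $\kappa_R$ is finitely generated and divisible by all such $n$, so it is a finite $p$-group.

(b) The group $X_P$ is torsion-free, and $I$ acts on it through a group of order $e$ prime to $p$. Multiplication by $e$ on $X_I$ factors through the norm map $X_I\to X_P$, so it kills the torsion. ∎

(Part (a) also confirms the last equality in (F3) for tori, with our convention for $R_0$. Indeed, we may take $F=F^{un}$, and then the norm map shows that $[E:F]$ kills $\kappa_R(g)$ for $g\in R(F)\cap R(E)_r$.)

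**Proposition 3.** *Let $0<r<\infty$.*

*(a) If $g\in H_r$, then $v(g)\ge r$ and $\kappa_H(g)=0$.*

*(b) Let $T\subset H$ be maximally tame. Then*
$$T(F)\cap H_r=\{g\in T(F): v(g)\ge r,\ \kappa_H(g)=0\}=T_r .$$

*Proof.* (a) Let $g\in H_{x,r}$. Then $\kappa_H(g)=0$ by (F2). To bound $v(g)$ we may, by (F3), assume that $H$ is split and $F=F^{un}$. Take a split maximal torus $D$ whose apartment contains $x$, with origin given by a Chevalley model. Then $H_{x,r}$ is generated by $D_r$ and the root elements $u_\alpha(c)$ with $\operatorname{ord}(c)+\langle\alpha,x\rangle\ge r$.

Embed the Chevalley model in $GL_n$ over the ring of integers $\mathcal O$, with $D$ acting diagonally by weights $\mu_1,\dots,\mu_n$. For a matrix $X$ over $\bar F$ put
$$w(X)=\min_{k,l}\big(\operatorname{ord}X_{kl}+\langle\mu_k-\mu_l,x\rangle\big).$$
Then $w(XY)\ge w(X)+w(Y)$ and $w(X+Y)\ge\min(w(X),w(Y))$.

A non-zero $(k,l)$ entry of $u_\alpha(c)-1$ has the form $bc^m$, with $b\in\mathcal O$, $m\ge1$ and $\mu_k-\mu_l=m\alpha$. So every generator $h$ satisfies $w(h-1)\ge r$. The set of generators is closed under inversion, and
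$$hh'-1=(h-1)+(h'-1)+(h-1)(h'-1).$$
Hence $w(g-1)\ge r$. If $\lambda$ is an eigenvalue of $g$, choose a matrix $Y\ne0$ with $(g-1)Y=(\lambda-1)Y$. Applying $w$ gives $\operatorname{ord}(\lambda-1)\ge r$. Thus $v(g)\ge r$.

(b) The first set lies in the second by (a).

Let $g$ lie in the second set, and let $Q$ be the coroot lattice. The sequence
$$Q_I\to X_*(T)_I\to\pi_1(H)_I$$
is exact, and its first map has finite kernel (compare [HR]). So $\kappa_T(g)$ is the image of some $q\in Q_I$. By Lemma 2(a), $\kappa_T(g)$ has $p$-power order, so $q$ is torsion. By Lemmas 1(a) and 2(b), $q$ has order prime to $p$. Therefore $\kappa_T(g)=0$, and $g\in T_r$.

Finally, write $T=C_H(A)$, and let $E/F$ be a finite tame Galois extension splitting $A$. The finite group $\operatorname{Gal}(E/F)$ acts affinely on the apartment of $A$ in $\mathcal B(H,E)$, so it fixes a point $x$ there. By the definition of the Moy–Prasad subgroups, $T(E)_r\subset H(E)_{x,r}$. By (F3), $x\in\mathcal B(H,F)$ and $T_r\subset H_{x,r}$. ∎

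**Corollary 4.** *If $S$ is almost tame, then $S_{[r]}$ is a group containing $S_r$. If $S$ is tame, then $S_r=S_{[r]}=\{g\in S(F):v(g)\ge r\}$.*

*Proof.* By Lemma 1, $S$ lies in a maximally tame $T\subset G$. Then $S_{[r]}=S(F)\cap T_r\supset S_r$. If $S$ is tame, Lemma 2 with $X=X_*(S)$ shows that $v(g)>0$ implies $\kappa_S(g)=0$. ∎

## 3. Proof of uniqueness

Let $(\gamma_i)_{i<r}$ be a good sequence. By Lemma 1 it lies in a maximally tame torus $T$ of $G$. This torus lies in every $C^{(t)}$ and is maximally tame there. In particular, $\gamma_i$ is a central element of $C^{(t)}$ for $i<t$.

For $i>0$, Proposition 3 gives $\gamma_i\in T_i$, and $v(\gamma_i)=i$ unless $\gamma_i=1$. The values of $v$ on $T(F)$ are discrete, so $\gamma_{<t}$ is a finite product for finite $t$.

**Lemma 5.** *Let $(\gamma_i)$ be a normal $r$-approximation to $\gamma$, with $r>0$. Let $s\in G(\bar F)$ be the semisimple part of $\gamma$, and let $D$ be any maximal torus of $G_{\bar F}$ containing $s$. Let $0<t\le r$.*

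*(a) The torus $D$ contains every $\gamma_i$. Over $\bar F$, the group $C^{(t)}$ is generated by $D$ and the root groups $U_\alpha$ with $\operatorname{ord}(\alpha(s)-1)\ge t$.*

*(b) If $t$ is finite, then $v(\gamma_{<t}^{-1}s)\ge t$ and $\kappa_{C^{(t)}}(\gamma_{\ge t})=0$.*

*Proof.* Suppose first that $r=\infty$. For finite $t>0$ the group $T_t$ is closed, so $\gamma_{\ge t}\in T_t\subset C^{(t)}_t$. Thus the sequence is a normal $t$-approximation for every such $t$. Also $C^{(\infty)}=C^{(t)}$ for large $t$. So we may assume that $r$ is finite.

Since $\gamma\in C^{(r)}(F)$, we have $s\in C^{(r)}(\bar F)$. Assume for the moment that $D\subset C^{(r)}$. Then $D$ contains the central elements $\gamma_i$. The semisimple part of $\gamma_{\ge r}$ is $u=\gamma_{<r}^{-1}s\in D$, and $v(u)\ge r$ by Proposition 3(a). For a root $\alpha$ of $D$ in $G$,
$$\alpha(s)=\alpha(u)\prod_{i<r}\alpha(\gamma_i).$$
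By (1), $\operatorname{ord}(\alpha(s)-1)$ equals the least $i$ with $\alpha(\gamma_i)\ne1$, and is at least $r$ if there is no such $i$. With (F1), this proves (a) for this $D$.

It also shows that $\alpha(s)=1$ only for roots of $C^{(r)}$, so $C_G(s)^\circ\subset C^{(r)}$. Hence every maximal torus containing $s$ lies in $C^{(r)}$, and our assumption on $D$ always holds.

For (b), we have
$$\gamma_{<t}^{-1}s=u\prod_{t\le i<r}\gamma_i,\qquad \gamma_{\ge t}=\gamma_{\ge r}\prod_{t\le i<r}\gamma_i .$$
In the first product, all factors lie in $D$ and have $v\ge t$. In the second, $\gamma_{\ge r}$ is killed by $\kappa_{C^{(r)}}$ and each $\gamma_i$ is killed by $\kappa_T$. By functoriality, all these factors are killed by $\kappa_{C^{(t)}}$. ∎

**Proof of Theorem A.** We may assume $r>0$. Lemma 5(a) describes $C^{(t)}$ in terms of $\gamma$ alone, which proves (a).

For (b), let $0<t\le r$ be finite and put $H=C^{(t)}$. By Proposition 3(b), $K_t=Z(H)(F)\cap T_t$, which is a group. Consider
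$$z_t:=\gamma_{<t}^{-1}\gamma'_{<t}=(\gamma_{<t}^{-1}s)\,(\gamma'^{-1}_{<t}s)^{-1}=\gamma_{\ge t}\,(\gamma'_{\ge t})^{-1}.$$
The first expression shows that $z_t\in Z(H)(F)\subset T(F)$. By Lemma 5(b), the second, computed in $D$, shows that $v(z_t)\ge t$, and the third shows that $\kappa_H(z_t)=0$. So $z_t\in K_t$ by Proposition 3(b).

Put $z_0=1$. For $0\le i<r$ we get
$$\gamma_i^{-1}\gamma'_i=z_i^{-1}z_{i+}\in K_iK_{i+}.$$
If the two sequences agree below $i$, then $z_i=1$. ∎

## 4. Proof of existence

**Step 1: the given terms lie in $S$.** Let $A$ be a maximal tame $F$-torus of $G'$ containing the maximal tame subtorus of $S$. Then $S\subset ZA\subset G'$. By Lemma 1(a) and the rank hypothesis, $A$ is also a maximal tame torus of $G$. Put $T=C_G(A)$.

The maximal torus $T$ contains $\gamma$, so $T\subset C^{(d)}$ by Lemma 5(a), or trivially if $d=0$. The maximality of $S$ now gives $S=ZA$. Each $\gamma_i$ with $i<d$ commutes with $A$, so it lies in $S$ by Lemma 1(b). If $d=\infty$ we are done.

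**Step 2: the term of depth zero.** Suppose $d=0$, and let $\tilde S=S/Z$, a tame torus. The bounded element $\bar\gamma\in\tilde S(F)$ is a Galois-equivariant homomorphism
$$X^*(\tilde S)\longrightarrow\mathcal O_{F^t}^\times=\mathcal F\times(1+\mathfrak m_{F^t}).$$
Its two components give a factorisation $\bar\gamma=\bar a\,\bar u$ in $\tilde S(F)$, where $\bar a$ has character values in $\mathcal F$ and $v(\bar u)>0$.

By Corollary 4 for $\tilde G$, we have $\bar u\in\tilde S_{0+}\subset\tilde G_{0+}$. By hypothesis, $\bar u$ has a lift $u\in G_{0+}$. This lift lies in $S(F)$, since $S$ is the full preimage of $\tilde S$. Then $\gamma_0=\gamma u^{-1}\in S(F)$ is good of depth $0$, and $\gamma_0^{-1}\gamma=u\in S_{[0+]}$. Replace $d$ by $0+$.

**Step 3: the remaining terms.** Now $0<d<\infty$, and $h=\gamma_{\ge d}$ lies in $S_{[d]}=S(F)\cap T_d$. This follows from Step 2 if we used it, and otherwise from Proposition 3(b) for $C^{(d)}$.

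If $h\ne1$, let $i=v(h)\ge d$. By (Gd), choose a good element $\gamma_i\in hS_{[i+]}$ of depth $i$. Replace $h$ by $\gamma_i^{-1}h\in S_{[i+]}$ and repeat. Put $\gamma_j=1$ at all unused indices $j\ge d$.

The values of $v$ on $S(F)$ are discrete, so either the process stops or the indices tend to infinity. For every finite $r\ge d$, Proposition 3(b) gives
$$\gamma_{\ge r}\in S_{[r]}\subset T_r\subset C^{(r)}_r .$$
So $(\gamma_i)_{i<r}$ is a normal $r$-approximation. Moreover $\gamma_{\ge r}\to1$, so $\gamma=\prod_i\gamma_i$. This proves Theorem B. ∎

Since $T\subset G'$, the same inclusions show that the sequence is also a normal approximation in $G'$.

## Appendix. Wildly ramified centres

If good sequences must lie in a tame torus, Theorem B fails for $G=\operatorname{Res}_{E/F}\mathbb G_m$ with $E/F$ a non-trivial, totally wildly ramified Galois extension. All its hypotheses hold with $d=0$ and $S=G$, but the products $\prod\gamma_i$ lie in $F^\times$, which is smaller than $G(F)=E^\times$.

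Now keep almost tame tori, but filter them by the groups $S_i$. Call an approximation *strict* if its terms are good in this sense. By Corollary 4 and Proposition 3(a), strict approximations are approximations in the sense of §1. The proof of [AS, Lemma 8.1] identifies the two filtrations, but they can differ.

**Proposition 6.** *In Theorem B, let $d<\infty$, read (Gd) with the groups $S_i$, and suppose that the given approximation is strict.*

*(a) If $d>0$, it extends to a strict normal $\infty$-approximation if and only if $\gamma_{\ge d}\in S_0$.*

*(b) If $d=0$, such an approximation exists if and only if the element $\bar u$ of Step 2 lifts to $S_{0+}$. This is automatic if the residue field is finite.*

*(c) The condition in (a) can fail over $\mathbb Q_2$, even under Hypotheses (A)–(D) of [AS].*

Both conditions are automatic when $Z$ is tame. I do not know whether the condition in (b) is automatic for wild $Z$ over every residue field.

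*Proof of the criteria.* For sufficiency, run Step 3 with $S_i$ in place of $S_{[i]}$.

For necessity, Step 1 puts all the $\gamma_i$ in $S$. For $i>0$ we have $\gamma_i\in(ZA')_i$ for some maximal tame $A'$. The conjugation in Lemma 1(b) is an isomorphism $ZA'\to S$ over a finite tame extension, and it fixes $\gamma_i$. So $\gamma_i\in S_i$ by (F3). As $S_{0+}$ is closed, $\gamma_{\ge t}\in S_{0+}$ for all finite $t>0$. When $d=0$, the image of $\gamma_{\ge0+}$ is $\bar u$, because the factorisation in Step 2 is unique.

*Finite residue fields.* Let $L$ be the completion of $F^{un}$ and $\phi$ its Frobenius. For $R=S$ or $T$, put $\tilde R=R/Z$, and let $B_R$ be the finite kernel of $X_*(Z)_I\to X_*(R)_I$.

Over $L$ the Kottwitz maps are onto, and so is $R(L)\to\tilde R(L)$. Hence $R(L)_0\to\tilde R(L)_0$ is onto, and its kernel is an extension of $B_R$ by $Z(L)_0$. By Lang's theorem, $\phi-1$ is onto on $Z(L)_0$ and on $R(L)_0$ [Ko, §7]. So the cokernel of $R_0\to\tilde R_0$ is $B_R/(\phi-1)B_R$, which has order $|B_R^\phi|$. Passing to pro-$p$ parts, $R_{0+}\to\tilde R_{0+}$ is onto exactly when $p\nmid|B_R^\phi|$.

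For $R=T$ this map is onto, by the lifting hypothesis and Proposition 3(b). Since $B_S\subset B_T$, it is onto for $R=S$.

*Proof of (c).* Let $F=\mathbb Q_2$ and $E=F(\zeta_8)$. This extension is totally ramified, with group $\Gamma=\langle\sigma,\tau\rangle\cong(\mathbb Z/2)^2$. Put $R=\operatorname{Res}_{E/F}\mathbb G_m$ and
$$G=\{(g,c,y,z)\in \operatorname{Res}_{E/F}GL_2\times\mathbb G_m\times R\times R:\ \det g=c\,y^{\sigma-1}z^{\tau-1}\}.$$
The diagonal torus $T$ is the induced torus $\mathbb G_m\times R^3$, with coordinates $c,y,z$ and $a=g_{22}$. The derived group is simply connected of type $A_1^4$, and the tori in Hypothesis (D) become conjugate to $T$ over a tame extension. So (A)–(D) hold, by the criteria in [AS, §2].

The roots are the coordinates of $\rho^{\pm1}$, where
$$\rho=g_{11}/g_{22}=c\,y^{\sigma-1}z^{\tau-1}a^{-2}:T\to R,$$
and $Z=(\ker\rho)^\circ$. Let $\lambda(c)=(\operatorname{diag}(c,1),c,1,1)$, so that $\rho(\lambda(c))=c$. The maximal tame subtorus of $R$ is $\mathbb G_m$, so $S=Z\times\lambda(\mathbb G_m)$ is a maximal almost tame torus. It has property (Gd): an element $b\lambda(c)\in S_i\setminus S_{i+}$ with $b\in Z_i$ is good if $\operatorname{ord}(c-1)=i$, and otherwise its coset contains the good element $b$.

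Let $\Lambda=\mathbb Z[\Gamma]$, let $N$ be its norm element, and put $J=\Lambda/\mathbb ZN$. Eliminating $c$ gives an exact sequence
$$0\to X_*(Z)\to\Lambda^3\xrightarrow{(\sigma-1,\ \tau-1,\ -2)}J\to\mathbb Z/2\to0 .$$
Let $M$ be the image of the middle map. The group $H_2(\Gamma,J)\cong H_1(\Gamma,\mathbb Z)$ has order $4$, while $H_2(\Gamma,\mathbb Z/2)$ has order $8$. So the finite group $H_1(\Gamma,M)$ is non-zero. It embeds in $X_*(Z)_\Gamma=X_*(Z)_I$, because $\Lambda^3$ is free.

Frobenius acts trivially on $X_*(Z)_I$, so $\kappa_Z$ maps $Z(F)$ onto it [Ko, §7]. Choose $\gamma\in Z(F)$ with $\kappa_Z(\gamma)$ non-zero and torsion. The character values of $\gamma$ are units of $E$, whose residue field is $\mathbb F_2$, so $v(\gamma)>0$. Since $X_*(T)_I$ is torsion-free, $\gamma\in T_{0+}\subset G_{0+}$. Thus $\gamma_0=1$ is a strict normal $(0+)$-approximation to $\gamma$. But $Z$ is a direct factor of $S$, so $\kappa_S(\gamma)\neq0$ and $\gamma\notin S_0$. ∎
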